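# Forty Seats Suffice: Stable Matching with Committees of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study many-to-one matching in which each school evaluates students through a committee whose members hold different rankings. Song, Nguyen and Lin showed that nearly stable matchings exist, with errors in capacities and benchmarks that grow linearly in the committee size. We remove the dependence on committee size and keep capacities exact. If every school has at least forty seats, there is a non-wasteful matching in which no student who wants a school is preferred to its entire cohort by half of its committee. This holds for any number of students, schools and committee members, and it extends the constant-size theorem for Condorcet winning sets from one election to a two-sided market. For comparisons with the $t$-th best of $c$ admitted students, we bound the objecting fraction by $(t+O(\sqrt{t\log c}+\log c))/c$, which is asymptotically optimal when $t\gg\log c$. The main tool is a rounding theorem that enforces a Chernoff bound at all schools at once. We also show that finding a nearly stable matching is PPAD-hard, even with small committees and errors proportional to capacity.

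## 1 Introduction

When a committee fills a school's seats, a rejected student may complain that much of the committee prefers her to the students who were admitted. For a school acting alone, a few seats rule out the strongest form of this complaint. Every election has a set of at most five candidates such that no outsider is preferred to all of them by half of the voters [Song, Nguyen and Lin 2026b].

In a market, a school cannot simply take the cohort it needs. Those students may prefer other schools, and the students who want it depend on what the other schools do. Committee choices are not substitutable, so deferred acceptance does not reconcile these demands.

Song, Nguyen and Lin [2026a], henceforth SNL, introduced a model of such markets. Each committee member compares students with a benchmark rank in the admitted cohort. Admitted students must be approved by many members, and rejected students by few. SNL prove that a stable matching exists after changing each capacity by up to $2|K|+1$ and each benchmark by up to $2|K|+2$, where $|K|$ is the committee size. This is useful for small committees. It says nothing once the committee is comparable to the capacity, which is the setting of Condorcet winning sets. SNL also leave the complexity of finding their matchings open.

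We prove three results.

1. **Condorcet winning sets exist in markets** (Theorem 3.1 and Corollary 3.2). Every market has a non-wasteful matching, at the original capacities, in which no school with at least 40 seats faces a majority objection. More generally, a student who wants a school with $c$ seats is preferred to its $t$-th best admitted student by at most a $(t+O(\sqrt{t\log c}+\log c))/c$ fraction of the committee. Even for one school, no bound below $(t+1)/(c+1)$ is possible.
2. **Stability does not require small committees** (Theorem 3.3). There is a stable matching at the original capacities in which all but a $\delta$ fraction of each committee move their benchmark $\alpha$ by $O(\sqrt{\alpha\log(2/\delta)}+\log(2/\delta))$.
3. **Nearly stable matchings are hard to find** (Theorem 4.1). The problem is PPAD-hard with committees of at most 21 members, even if capacities and benchmarks may change by a fixed fraction of capacity. In particular, the matchings of SNL are PPAD-hard to compute.

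The obstacle to the first two results is rounding. Random rounding of a stable fractional matching works at any one school with good probability. However, a union bound over schools needs capacities that grow with their number. Iterative rounding avoids the union bound but spends one constraint on each committee member. We instead summarize a whole committee by one potential function. This function can be kept from increasing by giving up about a quarter of the school's degrees of freedom, whatever the size of the committee.

The results are not tight in every regime. For bounded $t$, our bound exceeds the lower bound by a factor of order $\log c$. We do not claim that forty is optimal, and we do not improve the bound of five for a single election.

### Related Work

Condorcet winning sets are due to Elkind, Lang and Saffidine [2015], who showed that two candidates do not always suffice. A constant upper bound follows from Jiang, Munagala and Wang [2020]. Charikar et al. [2025] lowered it to six and Song, Nguyen and Lin [2026b] to five. The latter paper also studies comparisons with the $t$-th best winner. All of these concern one election. Kavitha, Matuschke and Schmidt-Kraepelin [2026] study a different question, in which the alternatives of a single election are matchings.

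We follow the plan of SNL, which goes back to Nguyen and Vohra [2018]: find a stable fractional matching and round it. Lemma 3.4 is a variant of the fractional existence theorem of SNL, and the adjustment of benchmarks in Lemma 3.5 is their idea. We include proofs of both.

Our rounding theorem builds on several known techniques:

- the dimension counting of Beck and Fiala [1981];
- pessimistic estimators [Raghavan 1988] and their use in pipage rounding [Harvey and Olver 2014];
- moving orthogonally to the top eigenvectors of a Hessian, as in algorithmic discrepancy [Levy, Ramadas and Rothvoss 2017].

Dependent rounding [Gandhi et al. 2006] and sub-isotropic rounding [Bansal 2024] give concentration at each school with high probability. Chekuri et al. [2024] cancel cycles to nearly preserve a submodular value for all agents at once, without cardinality constraints. We need exact cardinalities, both tails, and a guarantee that holds with certainty at every school.

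Our hardness proof reduces from Pure-Circuit [Deligkas et al. 2024]. Csáji [2026] used the same problem to prove hardness of near-feasible matching with couples. Pyne and Verma [2026] study the hardness of the approximate core for divisible public goods.

## 2 Model

We use the model of SNL. There is a set $H$ of schools and a set $S$ of $n$ students. Student $i$ has a strict ranking $\succ_i$ of the schools and prefers any school to the option $\emptyset$ of being unmatched. School $h$ has a capacity $c_h\ge1$ and a nonempty committee $K_h$. Each member $k\in K_h$ has a strict ranking $\succ_k$ of the students.

A *matching* $M$ gives each student an option $M_i\in H\cup\{\emptyset\}$, so that the cohort $M_h$ of each school has at most $c_h$ students. Student $j$ is a *challenger* of $h$ if $h\succ_j M_j$. The matching is *non-wasteful* if every school that has a challenger is full.

For a vector $y$ indexed by students and a set $U$ of students, we write $y(U)=\sum_{i\in U}y_i$.

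### 2.1 Stable Matching

For an integer $a\ge0$, member $k\in K_h$ *$a$-approves* student $i$ if fewer than $a$ students of $M_h$ are strictly above $i$ in $\succ_k$. When $1\le a\le|M_h|$, this says that $i$ is at least as good as the $a$-th best admitted student. When $a=0$, the member approves nobody.

Given benchmarks $\vec\alpha$, the *support* of $i$ at $h$ is the number of members $k\in K_h$ who $\alpha_k$-approve $i$.

**Definition 2.1 (Stable matching).** A non-wasteful matching is *stable* with respect to $(\vec c,\vec\alpha,\vec\beta)$ if, at every school $h$:

1. every admitted student has support at least $\beta_h$;
2. every challenger has support at most $\beta_h$.

### 2.2 Undominated Matching

The second condition alone, with a common benchmark, is the market version of a standard notion in voting.

**Definition 2.2.** A matching is *$(t,\gamma)$-undominated at $h$* if every challenger of $h$ is $t$-approved by at most $\gamma|K_h|$ members. It is *majority-stable at $h$* if this holds with $t=1$ and some $\gamma<1/2$.

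With a single school, the cohort of a non-wasteful majority-stable matching is a Condorcet winning set. The following lower bound therefore already applies to the simplest markets.

**Proposition 2.3** [Song, Nguyen and Lin 2026b, Theorem 3]**.** *Let $1\le t\le c$ and $\gamma<(t+1)/(c+1)$. There is a market with one school of capacity $c$ in which no non-wasteful matching is $(t,\gamma)$-undominated.*

## 3 Committees of Any Size

Our main result is the following.

**Theorem 3.1.** *For each school $h$, fix an integer $t_h\ge1$ and a real number $\lambda_h\in(0,c_h]$. There is a non-wasteful matching that is $(t_h,\gamma_h)$-undominated at every school with $\lambda_h\ge t_h+1$, where*
$$
\gamma_h=\frac{\lambda_h}{c_h}+\left(e^{-\lambda_h}\Big(\frac{e\lambda_h}{t_h+1}\Big)^{t_h+1}\right)^{1/4}.
$$

**Corollary 3.2.** *In every market:*

*(a) There is a non-wasteful matching that is majority-stable at every school with at least $40$ seats.*

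*(b) For any integers $t_h\ge1$, there is a non-wasteful matching that is $(t_h,\gamma_h)$-undominated at every school, where*
$$
\gamma_h=\frac{t_h+2+\sqrt{8(t_h+1)\ln c_h}+8\ln c_h}{c_h}.
$$

The same method gives both conditions of Definition 2.1.

**Theorem 3.3.** *Fix benchmarks $\alpha_k\in\{1,\dots,c_h\}$ for $k\in K_h$ and numbers $\delta_h\in(0,1)$. Let $\ell_h=\ln(2/\delta_h)$. There are integers $\alpha'_k\in\{0,\dots,c_h\}$, thresholds $\beta_h\le\sum_{k\in K_h}\alpha_k/c_h$, and a matching that is stable with respect to $(\vec c,\vec\alpha',\vec\beta)$. At each school $h$, all but at most $\delta_h|K_h|$ members satisfy*
$$
|\alpha'_k-\alpha_k|\le 3+4\sqrt{(\alpha_k+1)\ell_h}+8\ell_h .
$$

**Remark 1.** None of these bounds involves the number of students, schools or members. By Proposition 2.3, Corollary 3.2(b) is optimal up to a constant factor when $t_h\ge\ln c_h$. It is optimal up to a factor $1+o(1)$ when $t_h/\ln c_h\to\infty$. Thus, for percentile benchmarks, competition among schools asymptotically costs nothing.

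Taking $\delta_h<1/|K_h|$ in Theorem 3.3 covers every member, with errors that are logarithmic in the committee size. For very small committees, SNL have the better bound on benchmarks, at the price of changing capacities.

### Overview

We start from a stable fractional matching, in which each member approves a top segment of her ranking. Any integral matching in its support that fills the same schools is stable, once each benchmark is reset to the number of admitted students in that member's segment. It remains to round so that, at every school, these numbers are close to their targets for most members. Theorem 3.6 does this.

### 3.1 Stable Fractional Matchings

**Lemma 3.4.** *Give each member $k\in K_h$ a real number $\alpha_k\in(0,c_h]$. There are a matrix $z\in[0,1]^{H\times S}$, cutoffs $b_h\in\mathbb R$, and vectors $p_k\in[0,1]^S$ with the following properties, where $s_{h,i}=\sum_{k\in K_h}p_{k,i}$.*

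- *(F0) Read in the order $\succ_k$, the vector $p_k$ consists of ones, then at most one fractional entry, then zeros.*
- *(F1) $\sum_h z_{h,i}\le1$ and $z_h(S)\le c_h$. If $z_h(S)<c_h$, then $b_h<0$.*
- *(F2) If $z_h(S)=c_h$, then $\sum_i p_{k,i}z_{h,i}=\alpha_k$ for all $k\in K_h$.*
- *(F3) If $z_{h,i}>0$, then $s_{h,i}\ge b_h$.*
- *(F4) If $s_{h,i}>b_h$, then $\sum_{g\succeq_i h}z_{g,i}=1$.*

The proof is a fixed-point argument and is given in Appendix A.

Call $h$ *saturated* if $z_h(S)=c_h$. Let $U_k=\{i:p_{k,i}>0\}$, which is a top segment of $\succ_k$. At a saturated school,
$$
\alpha_k\le z_h(U_k)\le\alpha_k+1
\qquad\text{and}\qquad
b_h\le\frac1{c_h}\sum_{k\in K_h}\alpha_k. \tag{1}
$$
The first statement follows from (F0) and (F2). For the second, (F3) and (F2) give $c_hb_h\le\sum_i z_{h,i}s_{h,i}=\sum_{k\in K_h}\alpha_k$.

Put $z_{\emptyset,i}=1-\sum_hz_{h,i}$. A matching $M$ is a *rounding* of $z$ if $z_{M_i,i}>0$ for every student $i$, and every saturated school is full.

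**Lemma 3.5.** *Let $M$ be a rounding of $z$. Only saturated schools have challengers, so $M$ is non-wasteful. At a saturated school $h$, set $\alpha'_k=|M_h\cap U_k|$. With these benchmarks, admitted students have support at least $b_h$ and challengers have support at most $b_h$.*

*Proof.* A challenger $j$ of $h$ has positive mass on an option she ranks below $h$. By (F4), $0\le s_{h,j}\le b_h$. By (F1), $h$ is saturated.

Suppose $p_{k,j}<1$. By (F0), every student of $U_k$ other than $j$ is above $j$ in $\succ_k$. This includes the $\alpha'_k$ admitted students in $U_k$, so $k$ does not approve $j$. The support of $j$ is therefore at most $|\{k\in K_h:p_{k,j}=1\}|\le s_{h,j}\le b_h$.

Now let $i\in M_h$. If $i\in U_k$, then at most $\alpha'_k-1$ admitted students are above her, so $k$ approves her. Her support is at least $|\{k\in K_h:p_{k,i}>0\}|\ge s_{h,i}$, which is at least $b_h$ by (F3). ∎

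### 3.2 Rounding

A *test* is a pair $(U,\theta)$ with $U\subseteq S$ and $\theta\in\mathbb R$. Suppose $x_h$ were obtained by rounding the entries of $z_h$ independently. Then
$$
\mathbb E\exp\big(\theta x_h(U)-(e^\theta-1)z_h(U)\big)\le1,
$$
which is the inequality behind the Chernoff bounds. The next theorem gives a version that holds with certainty, on average over each school's tests, at all schools at once.

**Theorem 3.6 (Simultaneous rounding).** *Let $z\in[0,1]^{H\times S}$ have integer row and column sums. For each $h$, let $T_h$ be a finite list of tests. There is $x\in\{0,1\}^{H\times S}$ with the same row and column sums, equal to $z$ on every integral entry of $z$, such that for every $h$,*
$$
\sum_{(U,\theta)\in T_h}\exp\left(\frac{\theta\,x_h(U)-(e^\theta-1)\,z_h(U)-2|\theta|}{4}\right)\le|T_h|. \tag{2}
$$

For a test $\tau=(U,\theta)\in T_h$, put $\eta=e^\theta-1>-1$. For $y\in[0,1]^S$, define
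$$
F_\tau(y)=e^{-\eta z_h(U)/4}\prod_{i\in U}(1+\eta y_i)^{1/4},
\qquad
\Phi_h(y)=\sum_{\tau\in T_h}F_\tau(y).
$$
These functions are smooth on a neighborhood of the cube. Since $e^{\theta u}\le1+\eta u\le e^{\eta u}$ for $u\in[0,1]$, we have
$$
\Phi_h(z_h)\le|T_h|
\qquad\text{and}\qquad
F_\tau(y)\ge\exp\left(\frac{\theta y(U)-\eta z_h(U)}4\right). \tag{3}
$$
The fourth root makes $\Phi_h$ concave in most directions, however long the list $T_h$ is.

**Lemma 3.7.** *Let $y\in[0,1]^S$, and let $I$ be a set of $m$ coordinates. There is a subspace $V\subseteq\mathbb R^I$ of codimension at most $1+\lfloor m/4\rfloor$ such that, for each $v\in V$, we have $\Phi_h(y+\epsilon v)\le\Phi_h(y)$ whenever $|\epsilon|$ is small enough.*

*Proof.* Let $a_{\tau,i}=\partial_i\ln F_\tau(y)$. This equals $\eta/(4(1+\eta y_i))$ for $i\in U$, and zero otherwise. We have $\partial_i^2\ln F_\tau=-4a_{\tau,i}^2$, and the mixed second derivatives of $\ln F_\tau$ vanish. Hence the second derivative of $\Phi_h$ along $v\in\mathbb R^I$ is
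$$
\sum_\tau F_\tau(y)\Big[\Big(\sum_{i\in I}a_{\tau,i}v_i\Big)^2-4\sum_{i\in I}a_{\tau,i}^2v_i^2\Big]=v^\top Pv-4v^\top Dv .
$$
Here $P=\sum_\tau F_\tau(y)\,a_\tau a_\tau^\top$, restricted to $I$, and $D$ is the diagonal part of $P$.

Let $J=\{i\in I:D_{ii}>0\}$. The function $\Phi_h$ does not depend on the coordinates in $I\setminus J$. On $J$, the matrix $D^{-1/2}PD^{-1/2}$ is positive semidefinite and has trace $|J|\le m$. So at most $\lfloor m/4\rfloor$ of its eigenvalues are $4$ or larger.

Let $V$ consist of the vectors $v$ such that $\nabla\Phi_h(y)\cdot v=0$ and $D^{1/2}v|_J$ is orthogonal to the eigenvectors of those eigenvalues. Take $v\in V$. If $v|_J=0$, then $\Phi_h$ is constant along $v$. Otherwise its first derivative along $v$ is zero and its second derivative is strictly negative. ∎

*Proof of Theorem 3.6.* We maintain a matrix $y$, initially $z$, and a set of *active* schools, initially all of them. Let $Q$ be the set of matrices $y'\in[0,1]^{H\times S}$ that

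- have the row and column sums of $z$,
- agree with $y$ on its integral entries, and
- satisfy $\Phi_h(y'_h)\le|T_h|$ for every active $h$.

This set is compact, and it contains $y$; initially this follows from (3). Replace $y$ by a point of $Q$ that maximizes the sum of squared entries. Let $m_h$ be the number of fractional entries of $y_h$, and let $m=\sum_hm_h$.

*Claim: if $m>0$, then some active school has $m_h\le5$.*

Suppose not. We look for a nonzero direction $v$, supported on the fractional entries, that preserves all row and column sums and lies in the subspace of Lemma 3.7 for every active school. We count the linear equations on $v$.

- A student with a fractional entry has at least two, since her entries sum to an integer. The students contribute at most $m/2$ equations.
- An inactive school with $m_h>0$ has $m_h\ge2$. It contributes $1\le m_h/2$ equation.
- An active school has $m_h\ge6$. It contributes at most $2+\lfloor m_h/4\rfloor\le m_h/2$ equations.

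One equation is redundant, because the students' sums and the schools' sums have the same total. This leaves at most $m-1$ equations in $m$ unknowns, so $v$ exists. For small $\epsilon>0$, both $y+\epsilon v$ and $y-\epsilon v$ lie in $Q$. One of them has a larger sum of squares than $y$. This contradiction proves the claim.

If any school is active, then some active school $h$ has $m_h\le5$; this is trivial when $m=0$. Record $\hat y_h=y_h$, make $h$ inactive, and repeat the maximization. Once no school is active, one last maximization gives an integral matrix $x$, again by the claim.

Fix $h$. The vectors $x_h$ and $\hat y_h$ have the same sum and differ in at most five entries. So either at most two entries went up or at most two went down. The total increase equals the total decrease, so both are at most $2$. Thus $|x_h(U)-\hat y_h(U)|\le2$ for every $U$. Since $\Phi_h(\hat y_h)\le|T_h|$, inequality (2) follows from (3). ∎

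To apply this to the matrix of Lemma 3.4, add a school $\emptyset$ with entries $z_{\emptyset,i}$ and no tests. Then add a dummy student whose entry at each school $h$, including $\emptyset$, is $\lceil z_h(S)\rceil-z_h(S)$. All school sums and all real students' sums are now integers, so the dummy's sum is an integer too.

Apply Theorem 3.6 and discard the additions. School $h$ receives at most $\lceil z_h(S)\rceil\le c_h$ students, and exactly $c_h$ if it is saturated. Zero entries stay zero. Therefore, **for any lists of tests, $z$ has a rounding $M$ that satisfies (2) with $x_h(U)=|M_h\cap U|$.**

### 3.3 Proofs of the Main Results

*Proof of Theorem 3.1.* Apply Lemma 3.4 with $\alpha_k=\lambda_h$ for all $k\in K_h$. At each saturated school with $\lambda_h\ge t_h+1$, use one test $(U_k,\theta)$ per member, where $\theta=-\ln(\lambda_h/(t_h+1))\le0$. Let $M$ be the resulting rounding. By Lemma 3.5, it is non-wasteful, and unsaturated schools have no challengers.

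Consider a school with tests. Write $\lambda=\lambda_h$, $t=t_h$ and $r=t+1$. Call a member *short* if $\alpha'_k=|M_h\cap U_k|\le t-1$. By (1), $z_h(U_k)\ge\lambda$. So the term of a short member in (2) is at least
$$
\exp\left(\frac{\lambda-r-r\ln(\lambda/r)}4\right)=:\frac1q .
$$
Hence at most $q|K_h|$ members are short.

A member who is not short and $t$-approves a challenger also $\alpha'_k$-approves her. By Lemma 3.5 and (1), there are at most $b_h\le\lambda|K_h|/c_h$ such members. So every challenger is $t$-approved by at most a $\lambda/c_h+q$ fraction of the committee, and this equals $\gamma_h$. ∎

*Proof of Corollary 3.2.* For (a), take $t_h=1$ and $\lambda_h=\min\{14,c_h\}$. If $c_h\ge40$, then
$$
\gamma_h\le\frac{14}{40}+\big(49e^{-12}\big)^{1/4}<0.35+0.14<\frac12 .
$$

For (b), put $r=t_h+1$, $L=4\ln c_h$ and $\lambda=r+\sqrt{2rL}+2L$. If $\lambda>c_h$, the stated bound exceeds $1$, and we take $\lambda_h=c_h$. Otherwise take $\lambda_h=\lambda$. Then $(\lambda-r)^2\ge2\lambda L$, so
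$$
\lambda-r-r\ln(\lambda/r)\ge\frac{(\lambda-r)^2}{2\lambda}\ge L .
$$
Thus $q\le1/c_h$, and Theorem 3.1 gives the bound $(\lambda+1)/c_h$. ∎

*Proof of Theorem 3.3.* Apply Lemma 3.4 to the given benchmarks. At a saturated school $h$, put $L=4\ell_h$ and
$$
\mu_k=z_h(U_k),\qquad \theta_k=\min\big\{1,\sqrt{L/\mu_k}\big\},\qquad \Delta_k=2\max\big\{\sqrt{\mu_kL},\,L\big\}.
$$
Use the $2|K_h|$ tests $(U_k,\pm\theta_k)$, and let $M$ be the resulting rounding.

At saturated schools, set $\alpha'_k=|M_h\cap U_k|$ and $\beta_h=\max\{b_h,0\}$. At the other schools, set $\alpha'_k=\alpha_k$ and $\beta_h=0$. By Lemma 3.5 and (1), $M$ is stable and the thresholds satisfy the stated bound.

Suppose $|\alpha'_k-\mu_k|>2+\Delta_k$ for a member of a saturated school. Choose $\theta=\pm\theta_k$ with the sign of $\alpha'_k-\mu_k$. Since $e^\theta-1-\theta\le\theta^2$ for $|\theta|\le1$,
$$
\theta\alpha'_k-(e^\theta-1)\mu_k-2|\theta|\ \ge\ \theta_k\Delta_k-\mu_k\theta_k^2\ \ge\ L .
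$$
This member contributes at least $e^{L/4}=2/\delta_h$ to the left side of (2), which is at most $2|K_h|$. So there are at most $\delta_h|K_h|$ such members. For every other member, (1) gives
$$
|\alpha'_k-\alpha_k|\le3+\Delta_k\le3+4\sqrt{(\alpha_k+1)\ell_h}+8\ell_h . \qquad∎
$$

## 4 Computing a Nearly Stable Matching

Call a matching *$\varepsilon$-stable* if it is stable with respect to some $(\vec c\,',\vec\alpha',\vec\beta)$ satisfying
$$
|c'_h-c_h|\le\varepsilon c_h
\qquad\text{and}\qquad
|\alpha'_k-\alpha_k|\le\varepsilon c_h
\qquad\text{for all }h\in H,\ k\in K_h .
$$
The thresholds $\beta_h$ are unrestricted. For fixed $\varepsilon$ and bounded committee size, Theorem 3.3 shows that such a matching exists whenever all capacities exceed a constant.

**Theorem 4.1.** *Fix any constant $c_0$. It is PPAD-hard to find a $\frac1{2400}$-stable matching, even if every committee has at most $21$ members and every school has at least $c_0$ seats.*

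**Remark 2.** For large $c_0$, the adjustments permitted by SNL and by Theorem 3.3 (with $\delta_h=1/22$) lie within this tolerance. Neither theorem can be made efficient unless PPAD has polynomial-time algorithms.

By contrast, exact stability is easy when $\sum_{k\in K_h}\alpha_k\le c_h$ at every school. Split each school into one program of $\alpha_k$ seats per member, and one more program for any remaining seats. Run deferred acceptance [Gale and Shapley 1962] on the programs. Every challenger then has support zero, so the outcome is stable with $\vec\beta=0$.

### Overview

We build a school that acts as a logical gate. Its input is the number of students who reach it after rejection elsewhere. Its output is the number of students it rejects. A large input raises the bar for several intermediate groups, and rejecting those groups lowers the bar for the output group. The gate therefore inverts and amplifies its input. The amplification absorbs the errors in the parameters.

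### 4.1 Pure-Circuit

An instance of Pure-Circuit is a set of nodes and gates, in which each node is the output of exactly one gate. Each gate involves three distinct nodes. A solution gives each node a value in $\{0,1,\bot\}$, where $0$ and $1$ are called *pure*, subject to the following constraints.

- **NOR**, with inputs $u,v$ and output $w$. If $u=v=0$, then $w=1$. If $u=1$ or $v=1$, then $w=0$.
- **PURIFY**, with input $u$ and outputs $v,w$. At least one output is pure. If $u$ is pure, then $v=w=u$.

Finding a solution is PPAD-complete [Deligkas et al. 2024].

We may assume that each node is read by at most one gate. If several gates read $u$, attach a binary tree of new PURIFY gates to $u$, and let each reader use its own leaf. When $u$ is pure, all leaves equal $u$. When $u=\bot$, the constraints of the original gates on $u$ are no stronger than those on a leaf. So a solution of the new instance restricts to a solution of the old one.

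### 4.2 The Gate School

Fix a constant $N\ge c_0$ divisible by $20$. The market has an *outside school* with one member and twice as many seats as there are students. It is never full, so no student is matched below it. We list only the schools that a student ranks above it.

A *wire* is a group of $N$ students. They rank a *source* school first and, optionally, a *target* school second. If the source rejects $R$ of them, the wire has value
$$
0\ \text{ if }R\le N/10,\qquad 1\ \text{ if }R\ge9N/10,\qquad \bot\ \text{ otherwise.}
$$

A *gate school* has capacity $120N$. The following students list it:

- the students $A$ of one or two input wires, for which it is the target;
- two output wires $C_1,C_2$, for which it is the source;
- private groups $B_1,\dots,B_4$ of size $N$, groups $D,E$ of size $10N$, and a group $F$ of size $240N$, who list no other school.

Its 21 members are given in the table. Members in the same row have the same ranking. It begins with the listed groups, in order, and continues with all other students.

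| Role | Members | Top of the ranking | Benchmark |
|---|---|---|---|
| stage $g$, for each $g=1,\dots,4$ | 2 | $A,\ B_g,\ D,\ E$ | $N$ |
| output | 2 | $B_1,\dots,B_4,\ C_1,\ C_2,\ D,\ E$ | $3N$ |
| background | 2 | $A,\ C_1,\ C_2,\ D,\ E$ | $15N$ |
| background | 2 | $A,\ D,\ E$ | $15N$ |
| background | 4 | $E,\ D$ | $15N$ |
| filler | 3 | $F,\ D,\ E$ | $110N$ |

**Lemma 4.2.** *In every $\frac1{2400}$-stable matching, each gate school satisfies the following.*

1. *If all input wires have value $0$, both output wires have value $1$.*
2. *If some input wire has value $1$, both output wires have value $0$.*
3. *At least one output wire is pure.*

The proof is in Appendix B.

*Proof of Theorem 4.1.* Represent each node by a wire. A NOR gate becomes one gate school, whose first output wire represents $w$. Parts 1 and 2 of Lemma 4.2 give the NOR constraint.

A PURIFY gate becomes three gate schools. The first reads $u$. Each of its two output wires is the only input of one of the other two schools. The first output wires of those schools represent $v$ and $w$. If $u$ is pure, it is negated twice, so $v=w=u$. In all cases, part 3 makes one of the intermediate wires pure, and then $v$ or $w$ is pure.

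The market has polynomial size, and the values of its wires solve the Pure-Circuit instance. ∎

## 5 Conclusion

Approximate stability under committee preferences requires neither small committees nor flexible capacities. A constant number of seats per school excludes majority objections throughout a market, and percentile benchmarks admit asymptotically the same guarantee as in one election. On the other hand, finding a nearly stable matching is PPAD-hard, even in the small-committee regime for which the model was proposed.

Three questions remain open.

- For $t=1$, the optimal objecting fraction is $\Theta(1/c)$ in a single election, while we obtain $O(\log c/c)$ in markets. We do not know whether competition makes the logarithm necessary.
- The least capacity that guarantees majority stability is at most 40, and its exact value is unknown.
- Our hardness proof uses both conditions of Definition 2.1. It does not rule out an efficient algorithm for majority stability alone.

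## Appendix A. Proof of Lemma 3.4

Let $[u]=\min\{1,\max\{0,u\}\}$. Let $\rho_k(i)\in\{1,\dots,n\}$ be the position of $i$ in $\succ_k$, with $1$ the best. Fix $\epsilon\in(0,1)$.

Given $r_k\in[0,n]$ for each member and $b_h\in[-1,|K_h|]$ for each school, define
$$
p_{k,i}=[\,r_k-\rho_k(i)+1\,],\qquad
z_{h,i}=\min\Big\{\Big[\frac{s_{h,i}-b_h}{\epsilon}\Big],\ 1-\sum_{g\succ_ih}z_{g,i}\Big\}.
$$
The second formula is applied down each student's ranking. These quantities are continuous in $(r,b)$. Property (F0) holds, and each student's total mass is at most $1$. Put $\tau_k=\sum_ip_{k,i}z_{h,i}$ for $k\in K_h$, so that $\tau_k\le z_h(S)$.

Consider the map that replaces $r_k$ by $r_k+\alpha_k-\tau_k$ and $b_h$ by $b_h+z_h(S)-c_h$, truncating each to its interval. By Brouwer's theorem, it has a fixed point. At that point:

- If $z_h(S)>c_h$, then $b_h=|K_h|$, which forces $z_h=0$. This is impossible.
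- If $z_h(S)<c_h$, then $b_h=-1$.
- If $\tau_k>\alpha_k$, then $r_k=0$, which forces $\tau_k=0$. This is impossible.
- If $\tau_k<\alpha_k$, then $r_k=n$, so $\tau_k=z_h(S)$.

Thus (F1) holds and $\tau_k=\min\{\alpha_k,z_h(S)\}$.

Let $\epsilon\to0$ along a sequence for which $(r,b,z)$ converges. Property (F0) and the identity for $\tau_k$ pass to the limit, and the latter gives (F2). Property (F1) also passes to the limit: if the limiting load is below $c_h$, then $b_h=-1$ eventually.

If $z_{h,i}>0$ in the limit, then $s_{h,i}>b_h$ eventually along the sequence. This gives (F3). If $s_{h,i}>b_h$ in the limit, then $[(s_{h,i}-b_h)/\epsilon]=1$ eventually, so $\sum_{g\succeq_ih}z_{g,i}=1$. This gives (F4). ∎

## Appendix B. Proof of Lemma 4.2

Fix a gate school $h$, with adjusted parameters $c'$, $\vec\alpha'$ and $\beta$. Its capacity and benchmarks change by at most $d=120N/2400=N/20$, which is an integer. Only students who list $h$ can attend it. Since $|F|>c'$, some student of $F$ is a challenger, and $h$ is full.

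**The threshold is at most 3.** Member $k$ approves at most $\alpha'_k$ admitted students. The benchmarks in the table sum to $464N$. So the total support of the admitted students is at most
$$
464N+21d<4(120N-d)\le4c'.
$$
Some admitted student therefore has support at most $3$, and $\beta\le3$. In particular, a student with support at least $4$ is not a challenger.

**The background groups.** Each of the first $14N$ students in a background member's ranking is approved by that member. So every student of $A\cup D\cup E$ has support at least $4$. Every student of $C_1\cup C_2$ is approved by the two background members who list her.

It follows that all of $D\cup E$ is admitted. Also, the admitted students of $A$ are exactly those rejected by their sources. Let $a$ be their number.

**Members approve only listed groups.** For a member other than a filler, any unlisted student is below the $20N>15N+d$ admitted students of $D\cup E$. For a filler member, any unlisted student is below the admitted students of $F\cup D\cup E$. There are at least $c'-8N>110N+d$ of these.

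**The threshold equals 3.** At most $c'-20N<110N-d$ students of $F$ are admitted. So the three filler members approve all of $F$. Since $F$ contains a challenger, $\beta\ge3$.

We conclude that a student of $B_g$ or of $C=C_1\cup C_2$ is admitted if her support is $4$, and rejected if it is at most $2$. A student of $B_g$ can be approved only by the two stage-$g$ members and the two output members. A student of $C$ has support $2$ plus the number of output members who approve her. Counting in the output ranking, we obtain:

> (∗) A student of $C$ with fewer than $3N-d$ admitted students above her is admitted. An admitted student of $C$ has fewer than $3N+d$ admitted students above her.

Let $b$ be the number of admitted students in $B_1\cup\dots\cup B_4$.

**Part 1.** Here $a\le N/5$. Suppose that more than $2d$ students of $C$ are admitted. Applying (∗) to the lowest of them gives $b<3N-d$. So both output members approve all of $B_1\cup\dots\cup B_4$.

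If a student of $B_g$ is rejected, then some stage-$g$ member does not approve her. At least $N-d$ admitted students are then above her in that ranking, all from $A\cup B_g$. Thus at least $N-d-a\ge3N/4$ students of $B_g$ are admitted. The same bound holds if no student of $B_g$ is rejected.

Summing over $g$ gives $b\ge3N$, a contradiction. So at most $2d=N/10$ students of $C$ are admitted, and both output wires have value $1$.

**Part 2.** Here $a\ge9N/10$. An admitted student of $B_g$ must be approved by some stage-$g$ member. Hence at most $\max\{0,N+d-a\}\le3N/20$ students of $B_g$ are admitted, and $b\le3N/5$. Every student of $C$ has fewer than $b+2N<3N-d$ admitted students above her. By (∗), all of $C$ is admitted, and both output wires have value $0$.

**Part 3.** If all of $C_1$ is admitted, this wire has value $0$. Otherwise, by (∗), a rejected student of $C_1$ has at least $3N-d$ admitted students above her. All of them are above every student of $C_2$. By (∗) again, at most $2d$ students of $C_2$ are admitted, so $C_2$ has value $1$. ∎
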